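\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\U}{{\rm U}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\Qs}{\mathsf{Q}}
\newcommand{\Rch}{\check R}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\Hom}{\operatorname{Hom}}
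\newcommand{\val}{\operatorname{val}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Fl}{\operatorname{Fl}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Irreducible characters of symplectic\\ twisted $q$-Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gow and Molev parameterized the finite-dimensional irreducible
representations of the twisted $q$-Yangian associated with
$\spa_{2n}$ by Drinfeld polynomials, and described them explicitly
for $n=1$. We construct these representations for all $n$ and compute
their characters and dimensions. Each of them is the socle of an
explicit tensor product of fundamental modules. The composition
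multiplicities of such products are values of Kazhdan--Lusztig
polynomials for a product of Weyl groups of types $A$, $C$ and $D$.
The Drinfeld polynomials are arbitrary, and $q$ is any nonzero complex
number which is not a root of unity. The proof rests on an exact
functor from the category $\Oc$ of the quantized enveloping algebra
$\U_{-q}(\spa_{2m})$.
\end{abstract}

\tableofcontents

\section{Introduction}

Finite-dimensional irreducible representations of Yangians and quantum
affine algebras are labelled by Drinfeld polynomials. To recover the
size of a representation from its label is a separate problem. In type
$A$ it is solved in terms of Kazhdan--Lusztig polynomials; see
Ginzburg and Vasserot~\cite{gv} and Arakawa~\cite{a}. Nakajima~\cite{n}
treated the simply laced quantum affine algebras by means of quiver
varieties.

The twisted $q$-Yangian $\Y'_q(\spa_{2n})$ of Molev, Ragoucy and
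Sorba~\cite{mrs} is a coideal subalgebra attached to the affine
symmetric pair of type AII. For $q$ not a root of unity, Gow and
Molev~\cite{gm} proved that its finite-dimensional irreducible
representations are labelled, up to simple automorphisms, by tuples of
polynomials $P_1(u),\dots,P_n(u)$. For $n=1$ they identified the
representations with tensor products of evaluation modules. For $n>1$
their argument produces each representation as a subquotient of
undetermined size. Recent work on boundary $q$-characters
(see \cite{alpv}, \cite{p}) and on geometric constructions
(see \cite{sw}) concerns quasi-split symmetric pairs, and type AII is
not among those.

The closest earlier results concern the rational twisted Yangians.
Extending the type $A$ constructions of \cite{as} and \cite{a},
Khoroshkin and Nazarov~\cite{kn1, kn2} used Howe duality to define
functors from $\spa_{2m}$-modules to modules over $\Y(\spa_{2n})$, and
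obtained all irreducible finite-dimensional representations in this
way; see also Khoroshkin, Nazarov and Papi~\cite{knp}. We borrow from
these papers the general plan and the parameterization by `good pairs'
of weights.

In this paper we strengthen the theorem of \cite{gm} by supplying, for
every $n$ and every tuple of Drinfeld polynomials, a model of the
representation and its character. Write the polynomials in the form
\begin{equation}\label{dp}
P_i(u)=\prod_{\nu_a=i-1}(1+q^{-1}\la_a u)
\prod_{\nu_a=1-i}(1+q^{-1}\la_a^{-1}u),\qquad i=1,\dots,n,
\end{equation}
where $\la_1,\dots,\la_m$ are nonzero numbers and $\nu_1,\dots,\nu_m$
are integers with $|\nu_a|\le n$. After a suitable ordering of these
data, the irreducible representation $V$ is the socle of a tensor
product of $q$-exterior powers $\La^{n+\nu_a}$ of $\CC^{2n}$, and
\[
\dim V=\sum_{x\ge w}(-1)^{\ell(x)-\ell(w)}\,\Pc_{w_0x,w_0w}(1)
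\prod_{a=1}^m\binom{2n}{n+\nu_a(x)}.
\]
Here $x$ runs over a Weyl group determined by the $\la_a$, the
$\Pc_{x,y}$ are its Kazhdan--Lusztig polynomials, and the element $w$
and the integers $\nu_a(x)$ are read off from the data. The formula
comes from an identity in the Grothendieck group, so it also gives the
character of $V$ and the composition factors of all tensor products of
fundamental modules; see Theorem~\ref{thm:main} and
Corollary~\ref{cor:irr}. Besides factors of type $A$, the Weyl group
can have two factors of type $C$ and two of type $D$.

The main ingredient is a $q$-analogue of the Khoroshkin--Nazarov
functor. We do not deform their formulas. Instead we show that the
twisted $q$-Yangian acts on tensor products through its finite type
subalgebra and the conjugates of that subalgebra by one rotation
operator. The subalgebra is handled by the $q$-Howe duality of Sartori
and Tubbenhauer~\cite{st}, and the rotation is expressed through the
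braiding of the Howe dual algebra. Similar uses of rotation occur in
the quantum Knizhnik--Zamolodchikov equations~\cite{fr1} and in annular
web categories~\cite{q}. We also need the Kazhdan--Lusztig theorem for
a quantum group with non-integral highest weights and a fixed complex
parameter; cf.\ \cite{am} for the generic integral case. We include a
proof, which follows the method of Soergel~\cite{s} and
Fiebig~\cite{f}.

As in \cite{gm}, roots of unity are excluded. Our method does not apply
to them.

\section{Twisted $q$-Yangian and its tensor product modules}

Throughout the paper $q$ is nonzero and not a root of unity. We put
$N=2n$ and $c=q-q^{-1}$.

\subsection{Highest weights and Drinfeld polynomials}

We use the conventions of \cite{gm}. The algebra $\U_q(\wh\gl_N)$ is
generated by the coefficients of matrices $T(u)=[t_{ij}(u)]$ and
$\overline T(u)=[\bar t_{ij}(u)]$, which are series in $u^{-1}$ and $u$
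respectively, and it has the matrix coproduct. The constant terms
$T=[t_{ij}]$ and $\overline T=[\bar t_{ij}]$ are lower and upper
triangular and generate $\U_q(\gl_N)$. Set
\[
S(u)=T(u)\,G\,\overline T(u^{-1})^t,\quad
\overline S(u)=\overline T(u)\,G\,T(u^{-1})^t,\quad
G=\sum_{k=1}^n(qE_{2k-1,2k}-E_{2k,2k-1}).
\]
The algebra $\Y=\Y'_q(\spa_{2n})$ is generated by the coefficients
$s_{ij}^{(r)}$ of the entries $s_{ij}(u)$ of $S(u)$ and by the inverses
of the $s^{(0)}_{2k-1,2k}$. It contains the coefficients of
$\overline S(u)$. In its definition the relations
$t_{ii}\bar t_{ii}=1$ are relaxed; every $\U_q(\wh\gl_N)$-module is
thus a $\Y$-module. On the tensor product of a
$\U_q(\wh\gl_N)$-module and a $\Y$-module the action is given by
\begin{equation}\label{copr}
s_{ij}(u)\mapsto\sum_{k,l}t_{ik}(u)\bar t_{jl}(u^{-1})\ot s_{kl}(u),
\qquad
\bar s_{ij}(u)\mapsto\sum_{k,l}\bar t_{ik}(u)t_{jl}(u^{-1})\ot\bar s_{kl}(u).
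\end{equation}

Let $\U'$ be the subalgebra generated by the $s_{ij}=s_{ij}^{(0)}$ and
the $s_{2k-1,2k}^{-1}$. We call the sets $\{2k-1,2k\}$ \emph{blocks}.
We have $s_{ij}=0$ if $i$ lies in an earlier block than $j$, and
\begin{equation}\label{wt}
s_{i,i+1}\,s_{kl}(u)=q^{\de_{ik}+\de_{il}-\de_{i+1,k}-\de_{i+1,l}}\,
s_{kl}(u)\,s_{i,i+1}\qquad(i\text{ odd}).
\end{equation}
Take the leading coefficient, with respect to the second variable, of
the reflection equation for $S(u)$. It says that for each $r$ the
elements $\si_{ij}=s_{ij}^{(r)}$ satisfy
\begin{gather}\label{re}
q^{\de_{ij}}X_{ijab}+c\,\de_{i<j}X_{jiab}
=q^{\de_{ab}}X'_{ijab}+c\,\de_{b<a}X'_{ijba},\\
X_{ijab}=q^{\de_{aj}}\si_{ia}s_{jb}+c\,\de_{a<j}\,\si_{ij}s_{ab},\qquad
X'_{ijab}=q^{\de_{ib}}s_{jb}\si_{ia}+c\,\de_{b<i}\,s_{ji}\si_{ba}.\notag
\end{gather}
For odd $i$, $j>i$ and $b=i+1$ this becomes
\begin{multline}\label{row}
c\,q^{\de_{ai}}\si_{ja}s_{i,i+1}
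=q^{\de_{a,i+1}}s_{j,i+1}\si_{ia}-q^{\de_{aj}}\si_{ia}s_{j,i+1}\\
-c\,\de_{a<j}\,\si_{ij}s_{a,i+1}+c\,\de_{a>i+1}\,s_{ja}\si_{i,i+1}.
\end{multline}
If $r=0$, $a\le i$ and $(a,j)\ne(i,i+1)$, then the right hand side is
$[s_{j,i+1},s_{ia}]$. Hence $\U'$ is generated by the entries of the
diagonal blocks, the $s_{2k-1,2k}^{-1}$ and the $s_{2k+1,2k}$.

Put $\vs(2k-1)=2k-1=-\vs(2k)$. A pair $(k,l)$ is \emph{positive} if
$\vs(k)+\vs(l)>0$. A vector is \emph{singular} if it is killed by
$s_{kl}(u)$ for all positive pairs; it is then killed by the
corresponding $\bar s_{kl}(u)$ as well. The operators
$s_{2i,2i-1}(u)$ and $\bar s_{2i,2i-1}(u)$ preserve the space of
singular vectors and commute on it
\cite[proof of Theorem~4.2]{gm}. A common eigenvector in this space is
a \emph{highest vector}, and we denote the eigenvalues by $\om_i(u)$
and $\bar\om_i(u)$.

\begin{thm}[{\cite[Theorems 4.2 and 4.8]{gm}}]\label{thm:gm}
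Every finite-dimensional irreducible $\Y$-module has a highest vector,
unique up to a factor, and is determined by its eigenvalues. The
eigenvalues which occur are exactly those satisfying
\begin{align*}
\frac{\phi_{i-1}\om_{i-1}(u)}{\phi_i\,\om_i(u)}
&=q^{-\deg P_i}\frac{P_i(uq^2)}{P_i(u)}
=\frac{\phi_{i-1}\bar\om_{i-1}(u)}{\phi_i\,\bar\om_i(u)},
\qquad i=2,\dots,n,\\
\frac{\bar\om_1(u^{-1})}{\om_1(u)}&=q^{-\deg P_1}\frac{P_1(uq^2)}{P_1(u)}
\end{align*}
for nonzero constants $\phi_i$ and polynomials $P_i(u)$ with constant
term $1$, where $P_1(u)$ has even degree and
$u^{\deg P_1}P_1(u^{-1})=q^{-\deg P_1}P_1(uq^2)$. The polynomials are
unique. They determine the module up to the automorphisms
$s_{ij}(u)\mapsto\psi_i\psi_j\,g(u)\,s_{ij}(u)$, where
$\psi_i\in\CC^\times$ and $g(u)\in1+u^{-1}\CC[[u^{-1}]]$.
\end{thm}

We write $\Pb=(P_1,\dots,P_n)$. A \emph{twist} of a module is its
composition with one of the above automorphisms having all $\psi_i=1$.

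\subsection{Fundamental modules}

The $\U_q(\gl_N)$-module $\La^k$ has a basis $v_I$ indexed by the
$k$-subsets $I$ of $\{1,\dots,N\}$. The element
$t_{ii}=\bar t_{ii}^{\,-1}$ multiplies $v_I$ by $q$ if $i\in I$ and
fixes it otherwise. If $j\in I$ and $i\notin I$, let $I'$ be obtained
by replacing $j$ with $i$, and let $e$ be the number of elements of $I$
strictly between $i$ and $j$. Then
\begin{equation}\label{fund}
t_{ij}v_I=c\,(-q)^{-e}v_{I'}\quad(i>j),\qquad
\bar t_{ij}v_I=-c\,(-q)^{e}v_{I'}\quad(i<j).
\end{equation}
In all other cases the off-diagonal generators kill $v_I$. The
\emph{fundamental module} $\La^k(z)$, $z\in\CC^\times$, is defined by
$T(u)=T+zu^{-1}\overline T$ and $\overline T(u)=z^{-1}u\,T(u)$. By a
\emph{tensor product} we will mean a tensor product of fundamental
modules, regarded as a $\Y$-module.

Give $v_I$ the \emph{weight} $d=(d_1,\dots,d_n)$ with
$d_i=|I\cap\{2i-1\}|-|I\cap\{2i\}|$, and the \emph{height}
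$\sum_{i\in I}\vs(i)$. Extend both additively to tensor products. The
element $s_{2i-1,2i}$ acts as $q^{1+d_i}$, so all subquotients are
graded by weights and have characters
$\ch X=\sum_d\dim X_d\,\mathsf z^d$. The character of $\La^k$ is the
elementary symmetric function $e_k$ of
$\mathsf z_1^{\pm1},\dots,\mathsf z_n^{\pm1}$. The operator $s_{kl}(u)$
raises the height by $\vs(k)+\vs(l)$. List the indices in the order
\begin{equation}\label{order}
N-1,\ N-3,\ \dots,\ 3,\ 1,\ 2,\ 4,\ \dots,\ N.
\end{equation}
The first $k$ of them give the unique basis vector of $\La^k$ of
maximal height; that height is $n^2-(k-n)^2$. The product of such
vectors in a tensor product will be called its \emph{top vector}. It is
a highest vector.

Consider a highest vector of weight $d$ in a subquotient of a tensor
product. The relation
$s_{2i,2i}s_{2i-1,2i-1}-q^2s_{2i,2i-1}s_{2i-1,2i}=q^3$, which holds in
$\U_q(\gl_N)$, and the relation
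$\bar s^{(0)}_{2i,2i-1}=-q^{-1}s_{2i-1,2i}$ give
$\om_i(\infty)=-q^{-d_i}$ and $\bar\om_i(0)=-q^{d_i}$. Evaluating the
identities of Theorem~\ref{thm:gm} at $0$ and $\infty$, we find that
$2d_1=\deg P_1$, $d_i-d_{i-1}=\deg P_i$ and $\phi_{i-1}=\phi_i$.
Therefore an irreducible subquotient of a tensor product is determined
by $\Pb$ up to a twist. We denote it by $V(\Pb)$. Classes $[X]$ will be
taken in the free abelian group on the symbols $[V(\Pb)]$.

Let $\TT=(\CC^\times)^m$. For $\be\in\ZZ^m$ and $\la\in\TT$ write
$q^\be=(q^{\be_1},\dots,q^{\be_m})$ and $\la^\be=\prod\la_a^{\be_a}$.
Given $\la\in\TT$ and $\mu=\la q^{-2\nu}$ with $\nu\in\ZZ^m$, set
\[
\La(\la,\mu)=\La^{n+\nu_1}(q/\la_1)\ot\dots\ot\La^{n+\nu_m}(q/\la_m).
\]
This is zero if some $|\nu_a|>n$. Otherwise its top vector has height
$mn^2-(\nu,\nu)$, and we let $\Pb(\la,\mu)$ be the tuple \eqref{dp}.
Thus $\Pb(\la,\mu)=\prod_a\Pb_{\nu_a,\la_a}$, where $\Pb_{k,\gamma}$
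denotes the tuple \eqref{dp} for $m=1$, $\nu_1=k$, $\la_1=\gamma$. We
have $\Pb_{k,\gamma}=\Pb_{-k,\gamma^{-1}}$, and apart from this
coincidence the tuples with $|k|<n$ have no common factors in any
component. Every tuple allowed by Theorem~\ref{thm:gm} is a product of
these; for $P_1(u)$ see the proof of \cite[Theorem~4.6]{gm}.

Since $q$ has infinite order, we can fix a group homomorphism
$\val:\CC^\times\to\mathbb R$ with $\val(q^2)=1$. We call $\la\in\TT$
\emph{ordered} if $\val\la_1\ge\dots\ge\val\la_m\ge0$.

\subsection{Singular vectors}

Put $\chi_\gamma(u)=q^{-1}(1+q\gamma u)/(1+q^{-1}\gamma u)$. This is
$q^{-1}P(uq^2)/P(u)$ for $P(u)=1+q^{-1}\gamma u$, and
$\chi_\gamma(u^{-1})=\chi_{\gamma^{-1}}(u)^{-1}$. For
$J\subset\{1,\dots,N\}$ and $j\in J$ let $h(j)$ be the number of
indices outside $J$ which precede $j$ in the list \eqref{order}.

\begin{lemma}\label{lem:sing}
Let $X$ be a tensor product whose singular vectors are multiples of the
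top vector $\xi$, and let $\om^\circ_i(u)$, $\bar\om^\circ_i(u)$ be the
eigenvalues of $\xi$. Let $\zeta$ be a highest vector of
$\La^k(z)\ot X$, where $z=q/\gamma$. Then there is a subset $J$ such
that $v_J\ot\xi$ occurs in $\zeta$ and
\begin{equation}\label{ratio}
\frac{\om_i(u)}{\om^\circ_i(u)}
=(1+zu^{-1})(1+z^{-1}u^{-1})\,f_{2i}(u)\,f_{2i-1}(u^{-1})
=u^{-2}\,\frac{\bar\om_i(u)}{\bar\om^\circ_i(u)},
\end{equation}
where $f_j=\chi_{\gamma q^{2h(j)}}$ for $j\in J$ and $f_j=1$ for
$j\notin J$.
\end{lemma}

\begin{proof}
Let $D$ be the greatest height in $X$ that occurs in $\zeta$. Let
$\eta_{ab}$ be the part of $(1\ot s_{ab}(u))\zeta$ whose height in $X$
exceeds $D$. It vanishes unless $(a,b)$ is positive. By \eqref{copr},
\[
\sum_{(a,b)\text{ positive}}t_{ia}(u)\,\bar t_{jb}(u^{-1})\,\eta_{ab}=0
\qquad\text{for all positive }(i,j).
\]
At $u=\infty$ this system is triangular with respect to $a-b$, with
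invertible diagonal entries. So all $\eta_{ab}$ vanish, and the part of
$\zeta$ of height $D$ in $X$ lies in $\La^k\ot\xi$. Hence
$v=(1\ot\xi^*)\zeta$ is nonzero, where $\xi^*$ takes the coefficient of
$\xi$.

For $1\le a,b\le n$ put
\[
y_{ab}=(1\ot\xi^*)\,s_{2a,2b-1}(u)\,\zeta,\qquad
y^\circ_{ab}=\big(1\ot\xi^*s_{2a,2b-1}(u)\big)\zeta.
\]
The matrix $y$ is lower triangular with diagonal entries $\om_a(u)v$,
and $y^\circ$ is upper triangular with diagonal entries
$\om^\circ_a(u)v$. Multiply the first formula in \eqref{copr} by
$T(u)^{-1}$ on the left. Since $\zeta$ is singular and $\xi^*$ kills
the images of height-lowering operators, we obtain
\[
\sum_eA_{ae}\,y_{eb}=\sum_eB_{be}\,y^\circ_{ae},\qquad
A_{ae}=\big(T(u)^{-1}\big)_{2a,2e},\quad
B_{be}=\bar t_{2b-1,2e-1}(u^{-1}).
\]
Write $A=A^+A^0A^-$ and $B=B^+B^0B^-$, with upper unitriangular,
diagonal and lower unitriangular factors; the minors computed below
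show that this is possible. The equation becomes
$\sum_eA^+_{ae}y'_{eb}=\sum_eB^+_{be}y''_{ae}$. Here $y'$ is lower
triangular with diagonal entries $\om_aA^0_av$, and $y''$ is upper
triangular with diagonal entries $\om_a^\circ B^0_av$. The operators
$A^0_a$ and $B^0_a$ are diagonal in the basis $v_I$, while the
off-diagonal entries of $A^+$ and $B^+$ strictly decrease
$\sum_{i\in I}i$. Take the parts of $y'$ and $y''$ for which this sum
has the greatest value occurring in either matrix. These parts are
equal, hence diagonal. So some $v_J$ occurring in $v$ satisfies
\begin{equation}\label{piv}
\om_a(u)A^0_av_J=\om^\circ_a(u)B^0_av_J,\qquad a=1,\dots,n.
\end{equation}

Now regard $T(u)$ as an operator on $\CC^N\ot\La^k$ and put $w=z/u$. It
multiplies $e_j\ot v_I$ by $1+w$ if $j\notin I$. For each
$(k-1)$-subset $K$ it preserves the span of the $e_j\ot v_{K\cup j}$
with $j\notin K$. By \eqref{fund}, after rescaling these vectors its
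matrix has $q+q^{-1}w$ on the diagonal, $c$ below it and $-cw$ above
it. All principal minors of size $h\ge0$ of this matrix equal
$D_h=(1+w)^{h-1}(q^h+q^{-h}w)$, and
\[
D_{h+1}/D_h=(1+zu^{-1})\,\chi_{\gamma q^{2h}}(u).
\]
The eigenvalues of $A^0_a$ and $B^0_a$ are ratios of consecutive
trailing principal minors. For $A$ we express them through the
complementary minors of $T(u)$ by Jacobi's identity, and for $B$ we use
$\overline T(u^{-1})=(zu)^{-1}T(u^{-1})$. This gives
\[
(A^0_a)^{-1}v_J=(1+zu^{-1})f_{2a}(u)\,v_J,\qquad
B^0_av_J=(1+z^{-1}u^{-1})f_{2a-1}(u^{-1})\,v_J,
\]
and the first equality in \eqref{ratio} follows from \eqref{piv}. On
$\La^k(z)$ we have
$\bar t_{ia}(u)t_{jb}(u^{-1})=u^2t_{ia}(u)\bar t_{jb}(u^{-1})$. So the
same argument, applied to $\overline S(u)$, gives the second equality.
In both arguments $J$ can be any subset occurring in $v$ with the
greatest sum of elements.
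\end{proof}

\begin{prop}\label{prop:cyc}
Let $\la$ be ordered and $\La(\la,\mu)\ne0$.
\begin{itemize}
\item[(i)] All singular vectors of $\La(\la,\mu)$ are multiples of the
top vector. It generates the unique irreducible submodule, whose
Drinfeld polynomials are $\Pb(\la,\mu)$.
\item[(ii)] The module $\La(\la^{-1},\mu^{-1})$ has a unique
irreducible quotient and is generated by its top vector.
\end{itemize}
\end{prop}

\begin{proof}
(i) We use induction on $m$. Apply Lemma~\ref{lem:sing} to a
homogeneous highest vector $\zeta$, with $X$ the product of the last
$m-1$ factors and $\gamma=\la_1$. By \eqref{ratio}, the ratios
$\om_{i-1}/\om_i$ and $\bar\om_1(u^{-1})/\om_1(u)$ differ from those
for $\xi$ by the factors
\[
\frac{f_{2i-2}(u)\,f_{2i-3}(u^{-1})}{f_{2i}(u)\,f_{2i-1}(u^{-1})}
\qquad\text{and}\qquad
\frac{f_1(u)\,f_2(u^{-1})}{f_2(u)\,f_1(u^{-1})}.
\]
If two neighbours in \eqref{order} both lie in $J$, their contributions
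cancel. Hence the Drinfeld polynomials of the irreducible quotient of
$\Y\zeta$ are
\begin{equation}\label{prod}
\prod_{a=2}^m\Pb_{\nu_a,\la_a}\cdot
\prod_r\big(\Pb_{r-n,\,\la_1q^{2h_r}}\big)^{\pm1}.
\end{equation}
Here $r$ runs over the positions such that exactly one of the $r$-th
and $(r+1)$-th terms of \eqref{order} is an element $j$ of $J$. We put
$h_r=h(j)$, and the exponent is $+1$ if $j$ is the $r$-th term and $-1$
otherwise.

Suppose that $J$ is not an initial segment of \eqref{order}. Then some
exponent is $-1$, and for it $h_r\ge1$. So
$\val(\la_1q^{2h_r})>\val\la_1\ge|\val\la_a|$ for all $a$, and this
factor cannot cancel with the first product. Cancellation with another
position $r'$ would require
$\la_1q^{2h_{r'}}=(\la_1q^{2h_r})^{-1}$, which is impossible because
$\val\la_1\ge0$. Thus \eqref{prod} is not a tuple of polynomials,
contrary to Theorem~\ref{thm:gm}. Hence $J$ is an initial segment,
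$\zeta$ is a multiple of the top vector, and \eqref{prod} equals
$\Pb(\la,\mu)$. Every nonzero submodule contains a singular vector, so
(i) follows.

(ii) First note that every $\ch V(\Pb)$ is symmetric in
$\mathsf z_1,\dots,\mathsf z_n$. Indeed, by (i) it is the character of
a tensor product minus characters of irreducible modules whose highest
vectors have smaller height, and we can use induction.

Put $i^*=N+1-i$. The anti-automorphism $\varkappa$ which sends
$t_{ij}(u)$ to $\bar t_{i^*j^*}(u^{-1})$ and $\bar t_{ij}(u)$ to
$t_{i^*j^*}(u^{-1})$ commutes with the coproduct and sends $s_{ij}(u)$
to $s_{j^*i^*}(u)$; see \cite[Sec.~4.1]{gm}. Comparing weights, we see
that the $\varkappa$-dual of $\La^k(z)$ is $\La^{N-k}(q^2/z)$ with
$T(u)$ and $\overline T(u)$ multiplied by $q^{-1}$ and $q$. These
constants cancel in $S(u)$. Therefore $\La(\la^{-1},\mu^{-1})$ is the
$\varkappa$-dual of $\La(\la,\mu)$, and by (i) it has a unique
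irreducible quotient. Duality reverses the order of the coordinates of
weights. By the symmetry just noted, the quotient contains the weight
of the top vector. This weight has multiplicity one, so the top vector
lies in no proper submodule.
\end{proof}

\subsection{Rotation and generators}

Extend the generators to matrices indexed by $\ZZ\times\ZZ$. They are
to be invariant under the shift of both indices by $N$, with
\[
t_{i+rN,j}=t^{(r)}_{ij},\qquad \bar t_{i,j+rN}=\bar t^{\,(r)}_{ij},
\qquad s_{i+rN,j}=s^{(r)}_{ij},\qquad 1\le i,j\le N,
\]
where the coefficients with $r<0$ are zero. The coproduct is still the
matrix product, and $s_{ij}=\sum t_{ik}G_{kl}\bar t_{jl}$ with $G$
extended periodically along the diagonal.

On $\La^k(z)$ put $y=-z(-q)^{k-1}$. Formulas \eqref{fund} remain valid
for $0<|i-j|<N$, with indices read modulo $N$, provided that we insert
a factor $y$ when an element moves forward from $N$ to $1$ and a factor
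$y^{-1}$ when it moves backward from $1$ to $N$. The only other nonzero
entries are $t_{ii}$, $\bar t_{ii}$, $t_{i+N,i}=z\bar t_{ii}$ and
$\bar t_{i,i+N}=z^{-1}t_{ii}$. Consequently the operator
\begin{equation}\label{rot}
\varrho\,v_I=y^{|I\cap\{N-1,N\}|}\,v_{I+2}
\end{equation}
conjugates $t_{ij}$ to $t_{i+2,j+2}$ and $\bar t_{ij}$ to
$\bar t_{i+2,j+2}$. Let $\varrho$ act factorwise on tensor products.
Then
\begin{equation}\label{rots}
\varrho\,s_{ij}\,\varrho^{-1}=s_{i+2,j+2}.
\end{equation}
This relation also holds in any twist, since twisting replaces $s_{ij}$
by $\sum_rg_rs_{i-rN,j}$.

We need the Sklyanin determinant of \cite[Sec.~4]{mrs}. After division
by a power of $u$ it is a series $\mathsf d(u)$ in $u^{-1}$ which is a
$\CC[u^{-1}]$-linear combination of products
$s_{i_1j_1}(u)\,s_{i_2j_2}(uq^{-2})\cdots s_{i_Nj_N}(uq^{-2N+2})$. By
\cite[Theorem~4.2]{mrs}, it equals
$\operatorname{qdet}T(u)\operatorname{qdet}\overline T(q^{2N-2}u^{-1})$
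times a scalar series. So it acts on every tensor product as a scalar
series, always with the same constant term $\mathsf d_0\ne0$. A twist
multiplies it by $g(u)g(uq^{-2})\cdots g(uq^{-2N+2})$. Hence every
tensor product has a unique twist on which $\mathsf d(u)$ acts as on
the trivial module. We call this twist \emph{normalized}.

\begin{prop}\label{prop:gen}
Let $n\ge2$, and let $\overline\Y$ be the image of $\Y$ in the product
of the endomorphism algebras of all normalized tensor products. Then
$\overline\Y$ is generated by the subalgebras
$\varrho^k\U'\varrho^{-k}$, $k\in\ZZ$.
\end{prop}

\begin{proof}
These subalgebras generate a subalgebra $\Ac\subset\overline\Y$ which
is stable under conjugation by $\varrho$. Let $r\ge1$ and suppose that
$\Ac$ contains all $s^{(t)}_{ij}$ with $t<r$. Denote by $\si_{ij}$ the
class of $s_{ij}^{(r)}$ in the $\Ac$-bimodule $\overline\Y/\Ac$. The
classes satisfy \eqref{re}, and we must show that they vanish.

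If $i$ lies in an earlier block than $j$, then by \eqref{rots} the
element $s^{(r)}_{ij}$ is conjugate under a power of $\varrho$ to some
$s^{(r-1)}_{i'j'}$. So $\si_{ij}=0$ in this case. Put
$\theta=\si_{12}s_{12}^{-1}$. By \eqref{wt} it commutes with all
$s_{2k-1,2k}$. Relation \eqref{row} with $i=1$ gives
$\si_{ja}=s_{ja}\theta$ for $j,a\ge3$. In particular
$\theta=\si_{34}s_{34}^{-1}=\varrho\,\theta\varrho^{-1}$.

Relation \eqref{re} with $i=3$, $a=4$ and $j,b\le2$ shows that
$\si_{34}$ and $s_{34}$, and hence $\theta$, commute with the entries
of the first diagonal block. The same relation with
$(i,j,a,b)=(1,3,2,2)$ and $(3,3,4,2)$ gives, by \eqref{wt},
\[
c\,\si_{32}=q\,s_{32}\theta-q^{-1}\theta s_{32}
\qquad\text{and}\qquad
c\,\si_{32}=q\,\theta s_{32}-q^{-1}s_{32}\theta.
\]
So $\theta$ commutes with $s_{32}$. Conjugating by powers of $\varrho$,
we conclude that it commutes with all generators of $\U'$.

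The elements $\si'_{ij}=\si_{ij}-\theta s_{ij}$ therefore satisfy
\eqref{re}, and $\si'_{34}=0$ and $\si'_{1j}=0$ for $j\ge2$. For
$(i,j,a,b)=(1,3,4,1)$ the relation reads
$\si'_{34}s_{11}=s_{34}\si'_{11}$, so that $\si'_{11}=0$. Now
\eqref{row} with $i=1$ shows that all $\si'_{ij}$ vanish, that is,
$\si_{ij}=\theta s_{ij}$.

It follows that the coefficient of $u^{-r}$ in $\mathsf d(u)$ has the
class $(1+q^{2r}+\dots+q^{2r(N-1)})\,\mathsf d_0\,\theta$. This
coefficient is a scalar, so its class is zero. Hence $\theta=0$.
\end{proof}

\section{Representations of the quantized enveloping algebra
$\U_p(\spa_{2m})$}

Put $p=-q$. Let $\ve_1,\dots,\ve_m$ be the standard orthonormal basis
of $\ZZ^m$. The positive roots are $\ve_a\pm\ve_b$ with $a<b$ and
$2\ve_a$, and $\rho=(m,\dots,1)$. The Weyl group $W$ acts on $\TT$ by
permuting and inverting coordinates. The stabilizer of any point is
generated by reflections.

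The algebra $\U=\U_p(\spa_{2m})$ has generators $E_a,F_a,L_a^{\pm1}$
for $1\le a\le m$. With $K_a=L_aL_{a+1}^{-1}$ for $a<m$ and
$K_m=L_m^2$, the relations are the usual ones, and as in \cite{ja}
\[
\Delta(E_a)=E_a\ot1+K_a\ot E_a,\qquad
\Delta(F_a)=F_a\ot K_a^{-1}+1\ot F_a.
\]
A weight is a point of $\TT$, the tuple of eigenvalues of the $L_a$.
Finite-dimensional modules used as tensor factors will have their
weights in $p^{\ZZ^m}$.

\subsection{Category $\Oc$}

Fix a coset $\Gamma$ of $q^{2\ZZ^m}$ in $\TT$. Choose square roots
$\mu^{1/2}$ for $\mu\in\Gamma$ so that
$(\mu q^{2\be})^{1/2}=\mu^{1/2}p^\be$. Let $M(\mu)$ be the Verma module
with highest weight $\mu^{1/2}p^{-\rho}$, and let $L(\mu)$ be its
irreducible quotient. We denote by $\Oc$ the category $\Oc$ of modules
with weights in $\Gamma^{1/2}$.

Call a root $\al$ \emph{integral} if $s_\al\mu\in\mu q^{2\ZZ\al}$ for
one, and hence all, $\mu\in\Gamma$. Then $s_\al\mu=\mu q^{-2k\al}$ with
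$k=(\val\mu,\al^\vee)$. We write $s_\al\mu<\mu$ if both $\al$ and $k$
are positive. The integral roots form a root system. Let $W_\Gamma$ be
its Weyl group, with length function $\ell$, longest element $w_0$ and
Kazhdan--Lusztig polynomials $\Pc_{x,w}$. An element of $\Gamma$ is
\emph{dominant} if $k\ge0$ for all positive integral roots, and
\emph{regular} if its stabilizer is trivial.

To describe $W_\Gamma$, group the indices $a$ according to the sets
$\mu_a^{\pm1}q^{2\ZZ}$. A group of $k$ indices contributes a factor of
type $C_k$ if $\mu_a\in\pm q^{2\ZZ}$, of type $D_k$ if
$\mu_a\in\pm q^{2\ZZ+1}$, and of type $A_{k-1}$ otherwise.

By \cite[Sec.~1.9]{dk}, the determinant of the contravariant form on
the weight space of $M(\mu)$ of depth $\be$ is a unit times
\[
\prod_{\al>0}\,\prod_{k\ge1}
\big(\mu^\al-q^{k(\al,\al)}\big)^{\mathfrak p(\be-k\al)},
\]
where $\mathfrak p$ is the Kostant partition function. A factor
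vanishes exactly when $s_\al\mu=\mu q^{-2k\al}$. We will use the
following standard consequences of this formula; see
\cite[Chapters 3--5 and 7]{h} and, for quantum groups, \cite{jo}.

\begin{itemize}
\item[(O1)] If $s_\al\mu<\mu$, then $M(s_\al\mu)$ embeds in $M(\mu)$.
Each composition factor of $M(\mu)$ other than $L(\mu)$ occurs in one
of these submodules.
\item[(O2)] The category $\Oc$ is the sum of subcategories indexed by
the $W_\Gamma$-orbits. It has a duality $\vee$ fixing the irreducible
modules. The projective covers $\Pi(\mu)$ have Verma flags, and BGG
reciprocity holds. If $\ka$ is dominant, then $M(\ka)$ is projective,
and $L(w_0\ka)=M(w_0\ka)$ is the socle of each $M(x\ka)$ and occurs in
it once.
\item[(O3)] Let $\ka$ and $\ka'$ be dominant and $\ka$ regular. There
are exact biadjoint translation functors $\pi$ and $\pi^*$ between
their subcategories. We have $\pi M(x\ka)=M(x\ka')$, and
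$\pi^*M(x\ka')$ has a flag with subquotients $M(xy\ka)$, where $y$ runs
over the stabilizer of $\ka'$. The module $\pi L(x\ka)$ is $L(x\ka')$
if $x$ is longest in its coset modulo this stabilizer, and zero
otherwise.
\end{itemize}

The comparison of Euclidean lengths in the usual proof of (O3) is
carried out after applying $\val$, which is $W$-equivariant and
injective on $\Gamma$. We also use the fact that for every
$W$-invariant Laurent polynomial $f$ on $\TT$ some central element of
$\U$ acts on all $M(\mu)$ as $f(\mu)$; such elements are given by
quantum traces.

\subsection{Composition multiplicities}

\begin{prop}\label{prop:kl}
Let $\ka\in\Gamma$ be dominant, and let $w\in W_\Gamma$ be longest in
its coset modulo the stabilizer of $\ka$. Then
$[M(x\ka):L(w\ka)]=\Pc_{x,w}(1)$ for all $x\in W_\Gamma$, and
\[
[L(w\ka)]=\sum_{x\ge w}(-1)^{\ell(x)-\ell(w)}\,
\Pc_{w_0x,w_0w}(1)\,[M(x\ka)].
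\]
\end{prop}

\begin{proof}
By (O3) and the inversion formula \cite[Theorem~3.1]{kl}, it suffices
to prove the first statement for regular $\ka$.

Let $\Rs=\CC[[h_1,\dots,h_m]]$, with field of fractions $\Qs$. Deform
$\Oc$ over $\Rs$ by replacing $\mu^{1/2}$ with $\mu^{1/2}e^{h/2}$.
Verma modules, projective covers, the decomposition into subcategories
and the translation functors all lift; we mark deformed modules by a
subscript $\Rs$. If $\Pi$ is projective and $X$ has a Verma flag, then
$\Hom(\Pi,X)$ is free over $\Rs$ and commutes with extension of scalars
to $\CC$ and $\Qs$. Over $\Qs$ the Verma modules are irreducible and
the flags split. These are formal properties of deformation;
cf.\ \cite{f}.

Let $\ka'$ be dominant with stabilizer $W'$. The map
$f\mapsto f(\ka'e^h)$ identifies the completion of $\CC[\TT]^W$ at
$\ka'$ with $\Rs^{W'}$. Hence $\Rs^{W'}$ acts naturally on the deformed
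subcategory of $\ka'$, and its element $g$ acts on $M_\Rs(x\ka')$ as
$x(g)$. We write this action on the right. Then
$\VV_{\ka'}=\Hom(\Pi_\Rs(w_0\ka'),-)$ is an exact functor to
$(\Rs,\Rs^{W'})$-bimodules. By (O2), $\VV_{\ka'}M_\Rs(x\ka')$ is free
of rank one over $\Rs$. Put $\VV=\VV_\ka$.

\emph{Step 1: translation.} Let $s=s_\al$ be a simple reflection of
$W_\Gamma$. Since $\al^\vee$ is primitive in $\ZZ^m$, the coset
$\Gamma$ contains a dominant $\ka'$ with stabilizer $\{1,s\}$. The
projective module $\pi^*\Pi_\Rs(w_0\ka')$ contains each Verma module of
its subcategory once, so it is $\Pi_\Rs(w_0\ka)$. Thus
$\VV_{\ka'}\pi\cong\VV$. On modules with Verma flags this isomorphism
respects the right action of $\Rs^s$, as one sees over $\Qs$. The unit
$Z\to\pi\pi^*Z$ therefore induces a natural map
\begin{equation}\label{tr}
\VV_{\ka'}Z\ot_{\Rs^s}\Rs\to\VV\pi^*Z.
\end{equation}
We claim that it is bijective when $Z$ has a Verma flag. By exactness
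we may take $Z=M_\Rs(x\ka')$ with $xs>x$. Then we have an exact
sequence
\[
0\to M_\Rs(x\ka)\xrightarrow{\ \iota\ }\pi^*Z
\xrightarrow{\ \varphi\ }M_\Rs(xs\ka)\to0.
\]
By adjunction, the homomorphisms from $\pi^*Z$ to either end form a
free $\Rs$-module of rank one. One of these modules is generated by
$\varphi$; let $\psi$ generate the other. Let $e\in\VV\pi^*Z$ be the
image of a generator of $\VV_{\ka'}Z$. Then $\varphi(e)$ and $\psi(e)$
generate $\VV M_\Rs(xs\ka)$ and $\VV M_\Rs(x\ka)$.

The scalar $\psi\iota\in\Rs$ is not a unit. Otherwise the sequence
would split, and after reduction to $\CC$ the embedding
$M(xs\ka)\subset M(x\ka)$ would give a second independent map from
$\pi^*Z$ to $M(x\ka)$, contrary to adjunction. The endomorphism
$v\mapsto v\al+x(\al)v$ of $\pi^*Z$ vanishes on the quotient, so it
equals $r\,\iota\psi$ for some $r\in\Rs$. Restricting to the submodule
gives $2x(\al)=r\cdot\psi\iota$. Since $x(\al)$ is irreducible in
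$\Rs$, the element $r$ is a unit. Hence $e$ and $e\al$ form a basis of
$\VV\pi^*Z$, and \eqref{tr} is bijective. In particular,
$\VV\pi^*\pi X\cong\VV X\ot_{\Rs^s}\Rs$ whenever $X$ has a Verma flag.

\emph{Step 2: $\VV$ is fully faithful on projectives.} Over $\CC$, the
image of a nonzero map between projectives contains $L(w_0\ka)$ by
(O2), so $\VV$ does not kill the map. Hence for deformed projectives
the map $\Hom(\Pi,\Pi')\to\Hom_\Rs(\VV\Pi,\VV\Pi')$ is injective modulo
the maximal ideal, and is a split injection of free $\Rs$-modules. Over
$\Qs$ its image consists of all bimodule homomorphisms, because
different $x$ give different right actions. Being a direct summand, the
image consists of all bimodule homomorphisms over $\Rs$ as well.

\emph{Step 3.} Take a reduced expression $w=s_1\cdots s_k$ and apply
the corresponding functors $\pi^*\pi$ successively to $M_\Rs(\ka)$. The
result is projective and has $\Pi_\Rs(w\ka)$ as a summand. By Step~1
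its image under $\VV$ is the completed Bott--Samelson bimodule
$\Rs\ot_{\Rs^{s_1}}\dots\ot_{\Rs^{s_k}}\Rs$. By Step~2,
$\VV\Pi_\Rs(w\ka)$ is an indecomposable summand of it whose support
contains the graph of $w$. So it is the completion of the Soergel
bimodule $B_w$. By Soergel's theorem \cite{s} (see also \cite{ew}), the
generic rank of $B_w$ along the graph of $x$ is $\Pc_{x,w}(1)$. This
rank is the multiplicity of $M(x\ka)$ in a flag of $\Pi(w\ka)$, and BGG
reciprocity completes the proof.
\end{proof}

\subsection{Skew Howe duality}

Let $\Gc=\big(\bigoplus_k\La^k\big)^{\ot m}$. Its standard basis is
indexed by the arrays of particles with $m$ rows and $N$ columns, with
at most one particle in each position. Row $a$ records the subset in
the $a$-th tensor factor.

Let $B$ be the analogous space for two columns. A basis vector with
$\be_a+1$ particles in row $a$ is given the weight $p^\be$. For $a<m$,
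let $E_a$ act on a single column by moving a particle from row $a+1$ to
row $a$, let $F_a$ move it back, and extend this to two columns by the
coproduct. Let $E_m$ fill row $m$ if it is empty, and let $F_m$ empty
it if it is full. All these moves have coefficient $1$, and impossible
moves give zero. The relations for $[E_a,F_b]$ are immediate; note that
$E_m$ and $F_{m-1}$ have zero product in either order, as do $E_{m-1}$
and $F_m$. The Serre relations are automatic in a finite-dimensional
weight module. So $B$ is a $\U$-module.

We identify $\Gc$ with the $\U$-module $B^{\ot n}$. The basis vector
whose blocks of columns are $b_1,\dots,b_n$, of weights
$p^{\be^{(1)}},\dots,p^{\be^{(n)}}$, is identified with
\begin{equation}\label{ident}
p^{\sum_kk|\be^{(k)}|}\;b_1\ot\dots\ot b_n,\qquad
|\be|=\be_1+\dots+\be_m.
\end{equation}
The subspace $\Gc[\nu]$ of weight $p^\nu$ is the underlying space of
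$\La(\la,\la q^{-2\nu})$ for any $\la$, and the action of $\U'$ on it
does not depend on $\la$. The next lemma is a form of one of the
dualities of \cite{st}. We verify it in our conventions.

\begin{lemma}\label{lem:howe}
The actions of $\U$ and $\U'$ on $\Gc$ commute.
\end{lemma}

\begin{proof}
For $a<m$ the operators $E_a$ and $F_a$ commute with all of
$\U_q(\gl_N)$; cf.\ \cite{ckm}. The check on the Chevalley generators
reduces to two rows and two columns, and is trivial unless there are
two particles. In that case the vector
$v_1\ot v_2-q^{-1}v_2\ot v_1$ spans the images of
$v_\varnothing\ot v_{12}$ under $E_1$ and of $v_{12}\ot v_\varnothing$
under $F_1$, and it is killed by $t_{21}$ and $\bar t_{12}$. Similarly,
$v_2\ot v_1+q^{-1}v_1\ot v_2$ spans the images of $v_1\ot v_1$ under
$t_{21}$ and of $v_2\ot v_2$ under $\bar t_{12}$, and it is killed by
$E_1$ and $F_1$.

The operators $E_m$ and $F_m$ act only on the last row, so by
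\eqref{copr} we may assume that $m=1$. Let $\Omega_k$ fill the $k$-th
block, let $\Omega_k^*$ empty it, and let $\be^{(k)}+1$ be its number
of particles. In the basis $v_I$ we have
\[
E_m=\sum_kq^{-2k+2\sum_{j<k}\be^{(j)}}\,\Omega_k,\qquad
F_m=\sum_kq^{2k-2\sum_{j>k}\be^{(j)}}\,\Omega^*_k.
\]
The entries of the $k$-th diagonal block of $[s_{ij}]$ act only on the
$k$-th block of indices and preserve its number of particles. They act
by the same scalars on its empty and full states. So they commute with
$E_m$ and $F_m$. The element $s_{2k+1,2k}$ involves only two adjacent
blocks and preserves their total number of particles, so it suffices to
treat $s_{32}=q(t_{31}\bar t_{22}+t_{33}\bar t_{24})$ for $n=2$. By
\eqref{fund}, the operator $s_{32}/(qc)$ acts by
\begin{gather*}
v_1\mapsto v_3,\qquad v_4\mapsto-v_2,\qquad
v_{12}\mapsto-q^{-2}v_{23},\qquad v_{34}\mapsto q^2v_{23},\\
v_{14}\mapsto v_{34}-v_{12},\qquad
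v_{124}\mapsto-q^{-2}v_{234},\qquad v_{134}\mapsto q^2v_{123},
\end{gather*}
and kills the other basis vectors. By inspection it commutes with
$q^2\Omega_1+q^{2\be^{(1)}}\Omega_2$ and with
$q^{-2\be^{(2)}}\Omega_1^*+q^2\Omega_2^*$.
\end{proof}

Write $\Gc=A\ot B$ with $A=B^{\ot(n-1)}$, and denote flips of tensor
factors by $\Fl$. On $\La(\la,\mu)$, with $\mu=\la q^{-2\nu}$, the
constant $y$ of \eqref{rot} for the $a$-th factor is
$\la_a^{-1}p^{n+\nu_a}$. Taking \eqref{ident} into account, we find
that up to a nonzero scalar factor
\begin{equation}\label{rotg}
\varrho=D\circ\Fl:A\ot B\to B\ot A,
\end{equation}
where $D$ multiplies a vector of $B$ of weight $p^\be$ by
$(\la^{-1}p^\nu)^\be$. Replacing $(\la,\mu)$ by $(\la^{-1},\mu^{-1})$
replaces $D$ by $D^{-1}$.

\section{Characters of irreducible representations}

\subsection{The functor}

Let $\la\in\Gamma$ be ordered; in particular it is dominant. For $Z$ in
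$\Oc$ let $Z^\la$ be the space of vectors of weight
$\la^{1/2}p^{-\rho}$ killed by all $E_a$. Let $Z_\la$ be the subspace
of the same weight in $Z/\sum_aF_aZ$. On the subcategory of $\la$ both
spaces are the full weight space, and on the other subcategories both
vanish. So $Z^\la\to Z_\la$ is bijective, and
\[
\Fc_\la M=(M\ot\Gc)^\la=(M\ot\Gc)_\la
\]
is an exact functor of $M$. By Lemma~\ref{lem:howe}, $\U'$ acts on it.

We recall two facts about the braiding
$\Rch_{Z,Z'}:Z\ot Z'\to Z'\ot Z$, where one factor is
finite-dimensional. First, if $z$ and $z'$ have weights $\gamma$ and
$p^\be$, in either order, then $z\ot z'$ is sent to
$\gamma^{-\be}z'\ot z$ plus terms in which $z$ is raised and $z'$ is
lowered \cite[Ch.~7]{ja}. Second, there are invertible operators $H_Z$,
natural in the finite-dimensional module $Z$ and taking weight $p^\be$
to weight $p^{-\be}$, such that
\begin{equation}\label{half}
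\Rch_{Z,Z'}=\Fl\circ\,(H_Z^{-1}\ot H_{Z'}^{-1})\circ H_{Z\ot Z'}.
\end{equation}
This is the formula of Kirillov and Reshetikhin~\cite{kr} and of
Levendorskii and Soibelman~\cite{ls}; see also \cite{kt}. It is
unaffected by passing to the opposite coproduct, and one passes to the
reverse braiding by multiplying $H$ by a ribbon element.

Let $\vartheta$ act on each irreducible summand of $B$ of highest
weight $p^\be$ as the scalar $p^{(\be,\be+2\rho)}$. Let $\tau$ denote
the flip of $Z\ot B$ or $B\ot Z$, multiplied by
$(\la^{1/2}p^\rho)^{-\be}$ on vectors of $B$ of weight $p^\be$.

\begin{lemma}\label{lem:flip}
We have $\Rch_{Z,B}=\tau\vartheta$ on $(Z\ot B)^\la$, and
$\Rch_{B,Z}=\tau\vartheta$ on $(B\ot Z)_\la$.
\end{lemma}

\begin{proof}
The coproduct formulas and the identity $(2\rho,\al)=(\al,\al)$ for
simple roots show that $\tau$ maps $(Z\ot B)^\la$ to $(B\ot Z)^\la$ and
induces a map $(B\ot Z)_\la\to(Z\ot B)_\la$. Replace $B$ by an
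irreducible summand with highest vector $b$ of weight $p^\be$. An
element of $(B\ot Z)^\la$ is determined by its component along $b$, and
$(B\ot Z)_\la$ is spanned by the classes of vectors $b\ot z$. In both
cases only the leading term of the braiding contributes. Its
coefficient is
$(\la^{1/2}p^{-\rho-\be})^{-\be}
=p^{(\be,\be+2\rho)}(\la^{1/2}p^\rho)^{-\be}$.
\end{proof}

\begin{prop}\label{prop:fun}
There is an exact functor $\Fc_\la$ from $\Oc$ to vector spaces with
the following properties. It takes subquotients of Verma modules and
dual Verma modules to $\Y$-modules, and morphisms between them to
homomorphisms of $\Y$-modules. Up to twists,
\[
\Fc_\la M(\mu)^\vee\cong\La(\la,\mu),\qquad
\Fc_\la M(\mu)\cong\La(\la^{-1},\mu^{-1}).
\]
\end{prop}

\begin{proof}
Let $n\ge2$ and take the functor defined above. The composition
\[
\varrho_M=(\Rch_{B,M}\ot1)\circ\Rch_{M\ot A,B}\circ\vartheta^{-1}:\
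M\ot A\ot B\to M\ot B\ot A
\]
is an automorphism of the $\U$-module $M\ot\Gc$, natural in $M$. So it
acts on $\Fc_\la M$. We will compute this action in two cases. Write
$\mu=\la q^{-2\nu}$, and let $v$ be the highest vector of $M(\mu)$ or
$M(\mu)^\vee$.

The module $M(\mu)\ot\Gc$ is freely generated by $v\ot\Gc$ over the
subalgebra generated by the $F_a$. Hence $g\mapsto[v\ot g]$ is a
bijection from $\Gc[\nu]$ to $\Fc_\la M(\mu)$. By exactness,
$\Fc_\la M(\mu)^\vee$ has the same dimension. The map
$\Fc_\la M(\mu)^\vee\to\Gc[\nu]$ which takes the coefficient of $v$ is
injective, since the only vectors of $M(\mu)^\vee$ killed by all $E_a$
are the multiples of $v$. So this map is bijective. Both bijections
commute with $\U'$.

Let $M=M(\mu)^\vee$. By Lemma~\ref{lem:flip},
$\varrho_M=(\Rch_{B,M}\ot1)\,\tau$ on $\Fc_\la M$. Only the leading
term of $\Rch_{B,M}$ contributes to the coefficient of $v$. As
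\begin{equation}\label{fac}
(\la^{1/2}p^\rho)^{-\be}\,(\mu^{1/2}p^{-\rho})^{-\be}
=(\la^{-1}p^\nu)^\be,
\end{equation}
the operator $\varrho_M$ acts on $\Gc[\nu]$ as $D\circ\Fl$. By
\eqref{rotg}, this is a multiple of the rotation of $\La(\la,\mu)$.

Let $M=M(\mu)$. The hexagon identities give
\[
\varrho_M=(1\ot\Rch_{B,A})^{-1}\circ\Rch_{B,M\ot A}\circ
(\Rch_{M,B}\ot1)\circ(1\ot\Rch_{A,B})\circ\vartheta^{-1}.
\]
On $v\ot B$ the operator $\Rch_{M,B}$ reduces to its leading term.
Apply the second part of Lemma~\ref{lem:flip} to $\Rch_{B,M\ot A}$. By
\eqref{fac} and \eqref{half}, $\varrho_M$ acts on $\Gc[\nu]$ as
\[
\Rch_{B,A}^{-1}\circ\Fl\circ\,D\circ\Rch_{A,B}
=H_\Gc^{-1}\circ D^{-1}\circ\Fl\circ\,H_\Gc.
\]
The operator $H_\Gc$ commutes with $\U'$ by naturality. It therefore
identifies $\Fc_\la M(\mu)$ with $\La(\la^{-1},\mu^{-1})$ as a
$\U'$-module, and takes $\varrho_M$ to a multiple of the rotation.

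By Proposition~\ref{prop:gen}, each element of $\Y$ acts on all
normalized tensor products as one fixed polynomial in elements of the
subalgebras $\varrho^k\U'\varrho^{-k}$. Substituting $\varrho_M$ for
$\varrho$, we obtain a natural endomorphism of $\Fc_\la$. On Verma
modules and their duals these endomorphisms give the required
normalized tensor products. Naturality and exactness give the remaining
assertions.

Finally, let $n=1$. Take the functor for $n=2$, and keep only the
eigenspace of $s_{34}$ with eigenvalue $q^{1+m}$. This operation is
exact. In a tensor product with $m$ factors it selects the arrays in
which column $3$ is full and column $4$ is empty. On this subspace the
terms of $s_{ij}(u)$, $i,j\le2$, which involve the index $3$ or $4$ act
as zero, and so do such terms in the coproduct. Thus the subspace is
the tensor product for $\Y'_q(\spa_2)$ with the same parameters, and
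the resulting functor has the stated properties.
\end{proof}

\subsection{Character theorem}

Following \cite{knp}, we call a pair $(\la,\mu)$ with
$\mu=\la q^{-2\nu}$ \emph{good} if $\la$ is ordered, $|\nu_a|\le n$ for
all $a$, and $(\nu,\al)\ge0$ for every positive root $\al$ with
$s_\al\la=\la$. The tuple $\Pb(\la,\mu)$ is invariant under the
simultaneous action of $W$ on $\la$ and $\mu$. We can first make $\la$
ordered and then adjust $\nu$ by the stabilizer of $\la$. So every
tuple of Drinfeld polynomials comes from a good pair, and the next
theorem covers all finite-dimensional irreducible representations of
$\Y'_q(\spa_{2n})$, up to the automorphisms in Theorem~\ref{thm:gm}.

\begin{thm}\label{thm:main}
Let $(\la,\mu)$ be a good pair, and let $V=V(\Pb(\la,\mu))$ be the
irreducible representation with the Drinfeld polynomials \eqref{dp}.
Put $\Gamma=\la q^{2\ZZ^m}$. Let $\ka$ be the dominant element of
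$W_\Gamma\mu$, and let $w$ be the longest element of $W_\Gamma$ with
$\mu=w\ka$.
\begin{itemize}
\item[(i)] Up to twists, $V$ is the unique irreducible submodule of
$\La(\la,\mu)$ and the unique irreducible quotient of
$\La(\la^{-1},\mu^{-1})$, and $V\cong\Fc_\la L(\mu)$.
\item[(ii)] We have
\[
[V]=\sum_{x\ge w}(-1)^{\ell(x)-\ell(w)}\,\Pc_{w_0x,w_0w}(1)\,
[\La(\la,x\ka)].
\]
In particular, if $\nu(x)\in\ZZ^m$ is defined by
$x\ka=\la q^{-2\nu(x)}$, then
\[
\ch V=\sum_{x\ge w}(-1)^{\ell(x)-\ell(w)}\,\Pc_{w_0x,w_0w}(1)
\prod_{a=1}^me_{n+\nu_a(x)}(\mathsf z_1^{\pm1},\dots,\mathsf z_n^{\pm1}).
\]
\item[(iii)] For every $x\in W_\Gamma$ the multiplicity of $V$ in
$\La(\la,x\ka)$ equals $\Pc_{x,w}(1)$. Each composition factor of
$\La(\la,x\ka)$ comes from a unique good pair $(\la,\mu')$ with
$\mu'\in W_\Gamma\ka$.
\end{itemize}
\end{thm}

\begin{proof}
We first show that $\Fc_\la L(\mu)=0$ if $\la$ is ordered but
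$(\la,\mu)$ is not good. This is clear if some $|\nu_a|>n$. Otherwise
there is a positive root $\al$ with $s_\al\la=\la$ and $(\nu,\al)<0$.
Then $s_\al\mu=\la q^{-2s_\al\nu}<\mu$, and $L(\mu)$ is a quotient of
$M(\mu)/M(s_\al\mu)$. The two Verma modules have images of the same
dimension, since $\dim\Gc[\nu]=\dim\Gc[s_\al\nu]$. So
$\Fc_\la L(\mu)=0$.

Now let $(\la,\mu)$ be good. Suppose that
$s_\al\mu=\mu q^{-2l\al}<\mu$, and put
$k=(\val\la,\al^\vee)=(\nu,\al^\vee)+l$. Then $k\ge0$. If $k=0$, then
$s_\al\la=\la$ and $(\nu,\al)<0$, which is excluded. So $k>0$, and
\begin{equation}\label{norm}
(\nu+l\al,\nu+l\al)=(\nu,\nu)+kl\,(\al,\al)>(\nu,\nu).
\end{equation}
Thus all heights in $\Fc_\la M(s_\al\mu)$ are smaller than the height
of the top vector of $\La(\la,\mu)$. By (O1), the weight of the top
vector occurs in $\Fc_\la L(\mu)$, which is therefore nonzero.

The module $\Fc_\la L(\mu)$ is the image of the homomorphism
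$\Fc_\la M(\mu)\to\Fc_\la M(\mu)^\vee$. By Propositions~\ref{prop:fun}
and~\ref{prop:cyc}(ii), the source is generated by its top vector. The
map preserves weights, so its image is generated by the top vector of
$\La(\la,\mu)$. By Proposition~\ref{prop:cyc}(i), the image is
irreducible and has the Drinfeld polynomials $\Pb(\la,\mu)$. This
proves (i).

Apply $\Fc_\la$ to composition series of the modules $M(x\ka)^\vee$.
The identities of Proposition~\ref{prop:kl} then give (ii). They also
give (iii), once we know that good pairs $(\la,\mu)$ and $(\la,\mu')$
with $\mu'\in W\mu$ and the same Drinfeld polynomials are equal.

To see this, consider the multiset of the $2m$ pairs $(\la_a,\mu_a)$
and $(\la_a^{-1},\mu_a^{-1})$. The Drinfeld polynomials determine the
pairs with $|\nu_a|<n$. The others have the form $(q^{2n}t,t)$ or
$(t',q^{2n}t')$. Let $\Sigma$ and $\Sigma'$ be the formal sums of these
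$t$ and $t'$ in the group ring $\ZZ[\CC^\times]$. Then $\la$ and $W\mu$
determine $[q^{2n}]\Sigma+\Sigma'$ and $\Sigma+[q^{2n}]\Sigma'$. Since
$[q^{4n}]-1$ is not a zero divisor, they determine $\Sigma$ and
$\Sigma'$. So the two multisets coincide, and the tuples $\nu$ and
$\nu'$ of the two pairs are conjugate under the stabilizer of $\la$.
Both are dominant for this stabilizer, hence $\nu=\nu'$.
\end{proof}

If $\la$ and $\ka$ are regular and $n$ is large enough, all the pairs
$(\la,w\ka)$ are good. So every value $\Pc_{x,w}(1)$ for a Weyl group
of classical type occurs as a multiplicity in (iii).

The next corollary extends the theorem to tensor products whose factors
come in any order.

\begin{cor}\label{cor:irr}
The class $[\La(\la,\mu)]$ is invariant under the simultaneous action
of $W$ on $\la$ and $\mu=\la q^{-2\nu}$. A nonzero module
$\La(\la,\mu)$ is reducible if and only if there exist a root $\al$ and
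positive integers $k,l$ such that
\[
s_\al\la=\la q^{-2k\al},\qquad s_\al\mu=\mu q^{-2l\al},
\]
and all coordinates of $\nu+l\al$ lie in the interval $[-n,n]$. In
particular, a tensor product of fundamental modules is irreducible over
$\Y'_q(\spa_{2n})$ if and only if all its subproducts with at most two
factors are irreducible.
\end{cor}

\begin{proof}
Invariance under permutations follows from the commutativity of the
Grothendieck ring of the quantum affine algebra \cite{fr2}. For $m=1$,
invariance under inversion follows from Proposition~\ref{prop:fun},
since $M(\mu)$ and $M(\mu)^\vee$ have the same composition factors.
Tensoring on the left by the other factors, as in \eqref{copr}, gives
invariance under inversion of the last coordinate for any $m$.

The stated condition is $W$-invariant, so we may assume that the pair
is good. By the calculation preceding \eqref{norm}, the condition then
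says that $\Fc_\la M(s_\al\mu)\ne0$ for some $s_\al\mu<\mu$. If this
holds, we have a nonzero submodule of $\Fc_\la M(\mu)$, which is proper
by \eqref{norm}. If it fails, then by (O1) the functor kills all
composition factors of $M(\mu)$ except $L(\mu)$. The last assertion
holds because a root involves at most two coordinates.
\end{proof}

We finish with a family of representations which includes the
evaluation modules.

\begin{example}
Let $\la_a=q^{2l_a}$ and $\mu_a=q^{2k_a}$, where $l_1>\dots>l_m>0$ and
$k_1>\dots>k_m>0$ are integers with $|l_a-k_a|\le n$. Then
$W_\Gamma=W$ and $w=1$, all the Kazhdan--Lusztig polynomials in
Theorem~\ref{thm:main}(ii) equal $1$, and
\[
\ch V=\det\big[\,e_{n+l_a-k_b}-e_{n+l_a+k_b}\,\big]_{a,b=1}^m.
\]
For $(l_1,\dots,l_m)=\rho$ the polynomials \eqref{dp} are those of the
evaluation modules found in \cite[Proposition~4.10]{gm}, and the
determinant is the dual Jacobi--Trudi expression for an irreducible
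character of $\spa_{2n}$.
\end{example}

\end{document}
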